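\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Particle shape identification from planar sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether a convex particle in $\R^n$, $n\ge 3$, can be recovered from isotropic uniform random plane sections whose positions and orientations are not recorded. In a design based setting we prove that a generic smooth or analytic convex body is determined up to similarity, among all convex bodies, by the distribution of the shape of its section. Genericity cannot be omitted: in every dimension there are smooth counterexamples, even for sections by hyperplanes. In the model based setting we consider particles from a generic finite-dimensional analytic family of shapes, with an absolutely continuous shape parameter. One planar section of a stationary isotropic process of such particles determines the number density and the joint distribution of size and shape, among all stationary isotropic processes of convex particles.
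\end{abstract}

\section{Introduction}

Stereology describes the shape of a spatial structure through quantities that can be written as integrals over sections. Minkowski tensors are a prominent example. Kousholt, Kiderlen and Hug \cite{KKH} express the surface tensors of even rank of a convex body as Crofton integrals over lines of known direction. They also show that no bounded or translation invariant measurement on lines yields the surface tensors of odd rank greater than one. Behind the search for such descriptors lies a more basic question: do the sections determine the shape itself? This paper addresses the question in the usual situation of microscopy, where one sees a profile but does not know where or in which direction the particle was cut.

For sections by lines this is Blaschke's problem on chord length distributions. Mallows and Clark \cite{MC} found two non-congruent polygons with the same distribution, and positive results for generic polygons are given in \cite{Waksman,OHara}. For sections by planes, Thom \cite{Thom} recently constructed two non-congruent polytopes in $\R^3$ whose sections have the same distribution of congruence classes. Counterexamples for central sections were obtained earlier by Zhang \cite{Zhang}. A related identifiability problem for projections in unknown directions is treated in \cite{Panaretos}.

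For populations of particles the question is the corpuscle problem. Wicksell \cite{Wicksell} recovered the size distribution of balls from a planar section. Santal\'o \cite{Santalo} considered particles similar to a \emph{known} convex body, and identifiability of the size distribution in that setting is proved in \cite{JJV}. When the shape is allowed to vary, the classical result is negative. Cruz-Orive \cite{CO} showed that the size-shape distribution of a population containing both prolate and oblate spheroids is not determined by its profiles. We prove that this indeterminacy is exceptional. It disappears for a generic family of shapes with any finite number of parameters.

The main result is the rigidity statement in Theorem \ref{main}. Its hypothesis is an explicit linear independence condition, which we call regularity. For a single body $K$ it says that along almost every planar section no non-zero polynomial vector field of degree at most two is tangent to $\partial K$. If $K$ is analytic, it suffices to check one plane. No smoothness is required of the bodies that compete with $K$. The proof differentiates the correspondence between similar sections of two bodies, and shows that it is induced by a similarity of $\R^n$ unless a quadratic tangent field exists. The idea of producing polynomial tangent fields by differentiating equivalences between sections is taken from the work of Ivanov, Mamaev and Nordskova \cite{IMN} on Banach's isometric subspace problem.

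Section \ref{design} treats a single body in a design based setting. A generic smooth or analytic body is determined up to similarity by the distribution of the similarity class of its random section, and up to congruence if sizes are observed as well. For a regular analytic body and any analytic body not similar to it, the two distributions are mutually singular. We also show that most convex bodies, in the sense of Baire category, are determined up to congruence. In the other direction, we extend Thom's negative result to smooth bodies and to hyperplane sections in every dimension.

Section \ref{model} concerns stationary isotropic particle processes. For a regular analytic family of shapes, one planar section determines the number density and the joint distribution of size and shape. Size and shape may be dependent, and the process is identified among all stationary isotropic processes of convex particles. No integral equation has to be inverted, because almost every profile determines the particle from which it was cut. This yields unbiased single-section estimators of the particle number and of the distribution of every congruence invariant of the Minkowski tensors.

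These results concern exact observations; we make no claim about stability under noise. Ellipsoids and bodies of revolution are not regular, and we do not decide whether \emph{every} analytic convex body is determined by its sections.

\section{Preliminaries}\label{prelim}

Unless stated otherwise, $n\ge3$. Our general references are \cite{Schneider} and \cite{SW}. Let $\K^n$ be the space of convex bodies in $\R^n$, that is, compact convex sets with interior points, with the Hausdorff metric. Congruences and similarities are allowed to reverse orientation.

If $0\in\inter K$, the gauge function of $K$ is $g_K(x):=\inf\{t>0\mid x\in tK\}$. For $2\le m\le\infty$, the body $K$ is of class $C^m_+$ if on $\R^n\setminus\{0\}$ the function $g_K$ is $C^m$ and the Hessian of $g_K^2$ is positive definite. It is \emph{analytic} if $g_K$ is real analytic there. Neither property depends on the choice of the interior point.

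We use the following \emph{identity principle}. If $K$ and $L$ are analytic and a non-empty open subset of $\partial K$ lies in $\partial L$, then $K=L$. Indeed, this subset is not contained in a hyperplane, so its convex hull contains a common interior point. With this point as origin, $g_K$ and $g_L$ agree on an open cone, and hence everywhere.

Let $\cE^n_k$ be the space of $k$-flats with the motion invariant measure $\mu^n_k$, normalized as in \cite{SW}. A \emph{plane} is a $2$-flat. By a \emph{section} of $K$ we always mean a set $K\cap E$ with $E\cap\inter K\neq\emptyset$, and integrals over sections are restricted to such flats. We identify a $k$-dimensional section with an element of $\K^k$, up to congruence. For $2\le k\le n-1$ and measurable $f\ge0$,
\begin{equation}\label{sub}
\int_{\cE^n_2}f(E)\,\mu^n_2(dE)=\int_{\cE^n_k}\int_{\cE^H_2}f(E)\,\mu_2^H(dE)\,\mu^n_k(dH),
\end{equation}
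where $\cE^H_2$ is the space of planes in $H$; see \cite[Section 7.1]{SW}.

An isotropic uniform random (\textit{IUR}) $k$-flat $E$ hitting $K$ is distributed according to the normalized restriction of $\mu^n_k$. The distribution of the congruence class of $K\cap E$ is the \emph{$k$-profile distribution} of $K$. The distribution of its similarity class is the \emph{$k$-shape distribution}.

It is convenient to parametrize planes. Let $\A$ be the $3n$-dimensional vector space of affine maps
\[
F\colon\R^2\to\R^n,\qquad F(y)=p_0+y_1p_1+y_2p_2 .
\]
A \emph{frame} for $K$ is an injective $F\in\A$ whose image meets $\inter K$. The frames form an open set $\A(K)\subseteq\A$. The map $F\mapsto F(\R^2)$ is a submersion, so a set of planes is a null set if and only if the corresponding set of frames is a Lebesgue null set.

For $F\in\A(K)$, the set $F^{-1}(K)$ is a planar convex body with interior $F^{-1}(\inter K)$ and boundary $F^{-1}(\partial K)$. For $y_0$ in its interior and $\theta\in S^1$, put
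\begin{equation}\label{radial}
\rho(K,F,y_0,\theta):=\max\{t\ge0\mid F(y_0+t\theta)\in K\}.
\end{equation}
This function is locally Lipschitz in $F$ for every convex body $K$. The reason is that $\max\{t\mid z+tv\in K\}$ is concave in $z\in\inter K$, and its reciprocal is convex in $v$. The body $F^{-1}(K)$ depends continuously on $(K,F)$.

We say that $F\in\A(K)$ \emph{matches} $F'\in\A(L)$ if
\[
F^{-1}(K)=F'^{-1}(L)\quad\text{and}\quad F\circ F'^{-1}\colon F'(\R^2)\to F(\R^2)\text{ is a similarity.}
\]
Two sections $K\cap E$ and $L\cap E'$ are similar if and only if each frame with image $E'$ is matched by a frame with image $E$.

\section{Rigidity of planar sections}\label{rigidity}

Single bodies and families of bodies can be treated together. Let $d\ge0$, and let $T$ be a disjoint union of finitely many connected open subsets of $\R^d$. For $d=0$, this means that $T$ is a finite set and that all of its points have positive measure.

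A \emph{shape model} is a family $(K_s)_{s\in T}$ of bodies of class $C^2_+$, containing $0$ in their interiors, such that $g(s,x):=g_{K_s}(x)$ is $C^2$ on $T\times(\R^n\setminus\{0\})$. The model is \emph{analytic} if $g$ is analytic there. Put
\[
\Gamma:=\{(s,F)\mid s\in T,\ F\in\A(K_s)\}.
\]

\begin{definition}\label{regular}
A pair $(s,F)\in\Gamma$ is \textbf{regular} if the only polynomial maps $X\colon\R^2\to\R^n$ of degree at most two and $Y\colon\R^2\to\R^d$ of degree at most one with
\begin{equation}\label{tangent}
\IP{X(y)}{\nabla_xg(s,F(y))}+\IP{Y(y)}{\nabla_sg(s,F(y))}=0\quad\text{for all }y\in\partial F^{-1}(K_s)
\end{equation}
are $X=0$ and $Y=0$. In this case the section $K_s\cap F(\R^2)$ is called regular. The model is \textbf{regular} if almost all pairs are regular. It is \textbf{admissible} if it is regular and has the following property.
\begin{itemize}
\item[\rm(U)] If a similarity $\sigma$ maps a non-empty open subset of $\partial K_s$ into $\partial K_{s'}$, then $\sigma K_s=K_{s'}$.
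\end{itemize}
A single body is regular or admissible if the model consisting of this body is.
\end{definition}

Regularity of $(s,F)$ depends only on $s$ and the plane $F(\R^2)$. A regular section is never an ellipse, since an ellipse has a non-zero affine tangent field within its plane.

Let $\Delta(s,F)$ be the Gram determinant, with respect to arc length on $\partial F^{-1}(K_s)$, of the functions
\[
y^\alpha\,\partial_{x_i}g(s,F(y)),\quad|\alpha|\le2,\qquad\qquad y^\beta\,\partial_{s_j}g(s,F(y)),\quad|\beta|\le1 .
\]
Then $(s,F)$ is regular if and only if $\Delta(s,F)\neq0$. Hence the regular pairs form an open set.

For an analytic model, $\Delta$ is analytic and (U) holds by the identity principle. The part of $\Gamma$ over a component of $T$ is connected: a frame can be translated within $\A(K_s)$ until $p_0=0$, and the injective linear maps $\R^2\to\R^n$ form a connected set. Consequently, \emph{an analytic model is admissible as soon as there is one regular pair over each component of $T$}.

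Now fix a compact set $S\subseteq T$. Let $\G$ be the set of all $C\in\K^2$ that are similar to a section of some $K_s$ with $s\in S$, but are not similar to a non-regular section of any $K_s$ with $s\in S$. As a difference of two $\sigma$-compact sets, $\G$ is a Borel set. It contains no ellipse.

\begin{theorem}\label{main}
Let $(K_s)_{s\in T}$ be an admissible shape model and let $S\subseteq T$ be compact.
\begin{itemize}
\item[\rm(a)] For almost all $s\in S$, almost every planar section of $K_s$ belongs to $\G$.
\item[\rm(b)] Let $L\in\K^n$ be arbitrary. If almost every planar section of $L$ belongs to $\G$, then $L$ is similar to $K_s$ for some $s\in S$.
\item[\rm(c)] Let the model and $L\in\K^n$ be analytic. Then almost every planar section $C$ of $L$ has the following property. If $r>0$ and $C$ is congruent to $rC'$, where $C'$ is a regular section of some $K_s$, then $L$ is congruent to $rK_s$.
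\end{itemize}
\end{theorem}

The proof uses three lemmas. The first shows that a regular pair is locally determined by finitely many radii of its section.

\begin{lemma}\label{chart}
Every regular pair has an open neighbourhood $W$ of regular pairs with the following property. There are $y_0\in\R^2$ and $\theta_1,\dots,\theta_{3n+d}\in S^1$ such that $y_0\in\inter F^{-1}(K_s)$ for all $(s,F)\in W$, and
\[
R(s,F):=\big(\rho(K_s,F,y_0,\theta_i)\big)_{i=1}^{3n+d}
\]
is a $C^1$ diffeomorphism of $W$ onto an open subset of $\R^{3n+d}$.
\end{lemma}

\begin{proof}
Choose $y_0\in\inter F^{-1}(K_s)$ for the given pair. The number $\rho=\rho(K_s,F,y_0,\theta)$ solves $g(s,F(y_0+\rho\theta))=1$. By the implicit function theorem it is $C^1$ in $(s,F)$. Its derivative in a direction $(Y,X)\in\R^d\times\A$ is a non-zero multiple of the left-hand side of \eqref{tangent} at $y=y_0+\rho\theta$.

By regularity, these linear functionals, indexed by $\theta\in S^1$, have no common zero other than $0$. Hence $3n+d$ of them are linearly independent, and the inverse function theorem applies.
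\end{proof}

We call such a set $W$ a \emph{chart}. The next lemma is the central step.

\begin{lemma}\label{local}
Let $W$ be a chart, let $L\in\K^n$, and let $O\subseteq\A(L)$ be non-empty and open. Suppose that every $F'\in O$ is matched by a pair $(s,F)\in W$. Then there are a non-empty open set $O'\subseteq O$, a parameter $s\in T$ and a similarity $\sigma$ of $\R^n$ such that, for every $F'\in O'$, the matching pair in $W$ is $(s,\sigma\circ F')$.
\end{lemma}

\begin{proof}
The pair in $W$ that matches $F'$ is unique, since it equals
\[
\Psi(F'):=R^{-1}\Big(\big(\rho(L,F',y_0,\theta_i)\big)_{i}\Big).
\]
The map $\Psi$ is locally Lipschitz on $O$. We write $\Psi=(\tau,\Phi)$, where $\tau$ has values in $T$ and $\Phi$ has values in $\A$.

Let $F'$ be a point of differentiability of $\Psi$, and put $(s,F):=\Psi(F')$. Fix $w\in\R^n$. For an affine function $\varphi\colon\R^2\to\R$, the product $\varphi w$ belongs to $\A$, and we set
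\[
(Y_\varphi,X_\varphi):=D\Psi(F')(\varphi w)\in\R^d\times\A .
\]
This pair is linear in $\varphi$.

Let $\varphi,\psi$ be affine functions, and let $y\in\partial F'^{-1}(L)=\partial F^{-1}(K_s)$. The affine function $\chi:=\psi(y)\varphi-\varphi(y)\psi$ vanishes at $y$. Therefore, for small $t$, the frame $F'_t:=F'+t\chi w$ maps $y$ to the same point $F'(y)\in\partial L$. As $\Psi(F'_t)$ matches $F'_t$, we obtain
\[
g\big(\tau(F'_t),\Phi(F'_t)(y)\big)=1 .
\]
Differentiation at $t=0$ shows that the polynomial maps
\[
X:=\psi X_\varphi-\varphi X_\psi,\qquad Y:=\psi Y_\varphi-\varphi Y_\psi
\]
satisfy the equation in \eqref{tangent} at $y$. They do not depend on $y$, and their degrees are at most two and one. Since $y$ was arbitrary and $(s,F)$ is regular, $X=0$ and $Y=0$.

With $\psi=1$ this gives $X_\varphi=\varphi X_1$ and $Y_\varphi=\varphi Y_1$. For non-constant $\varphi$, the map $X_\varphi$ is still affine and $Y_\varphi$ is still constant. Hence $X_1$ is a constant vector and $Y_1=0$. Both depend linearly on $w$, so there is an $n\times n$ matrix $G(F')$ with
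\begin{equation}\label{derivative}
D\tau(F')=0,\qquad D\Phi(F')(\varphi w)=\varphi\,G(F')w .
\end{equation}
By Rademacher's theorem, \eqref{derivative} holds for almost all $F'\in O$.

Identify $F'$ with $(p_0,p_1,p_2)$, and write $\Phi=(\Phi_0,\Phi_1,\Phi_2)$ accordingly. Let $O'=O_0\times O_1\times O_2\subseteq O$ be a product of open balls. By \eqref{derivative}, $\tau$ is a constant $s$ on $O'$, each $\Phi_i$ depends only on $p_i$, and
\[
D\Phi_0(p_0)=D\Phi_1(p_1)=D\Phi_2(p_2)\quad\text{for almost all }(p_0,p_1,p_2)\in O'.
\]
By Fubini's theorem, the three derivatives are almost everywhere equal to one constant matrix $G$. Thus $\Phi(F')=GF'+c$ on $O'$, for some $c\in\A$.

If $h$ is a small translation of $\R^2$, then $(s,\Phi(F')\circ h)$ lies in $W$ and matches $F'\circ h$. Uniqueness gives $\Phi(F'\circ h)=\Phi(F')\circ h$, that is, $c\circ h=c$. So $c$ is constant, and $\Phi(F')=\sigma\circ F'$ with $\sigma(x):=Gx+c$.

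Finally, $\sigma$ restricts to a similarity on each plane $F'(\R^2)$ with $F'\in O'$. Hence
\[
\|Gp_1\|/\|p_1\|=\|Gp_2\|/\|p_2\|>0\quad\text{for all }p_1\in O_1,\ p_2\in O_2 .
\]
So $\|Gp\|^2=\lambda^2\|p\|^2$ on $O_1$ for some $\lambda>0$. This polynomial identity extends to $\R^n$, and $\sigma$ is a similarity.
\end{proof}

In the situation of Lemma \ref{local}, the union $U$ of the planes $F'(\R^2)$, $F'\in O'$, is open and meets $\partial L$, and
\begin{equation}\label{patch}
L\cap U=(\sigma^{-1}K_s)\cap U .
\end{equation}

Since sections are compared up to similarity, a matching plane could degenerate to a tangent plane. The third lemma excludes this.

\begin{lemma}\label{compact}
Let $F'_m\to F'$ in $\A(L)$, and assume that $L\cap F'(\R^2)\in\G$. If $(s_m,F_m)$ matches $F'_m$ and $s_m\in S$, then a subsequence converges to a regular pair $(s,F)$ with $s\in S$ that matches $F'$.
\end{lemma}

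\begin{proof}
We have $C_m:=F_m^{-1}(K_{s_m})=F_m'^{-1}(L)\to C:=F'^{-1}(L)$. Let $r_m$ be the ratio of the similarity $F_m\circ F_m'^{-1}$, and write the linear part of $F_m$ as $r_mU_m$. Then $U_m$ induces the same scalar product on $\R^2$ as the linear part of $F'_m$.

The bodies $K_s$, $s\in S$, are uniformly bounded. After passing to a subsequence we may therefore assume that $s_m\to s$, $F_m\to F$, $r_m\to r\ge0$, and that $U_m$ converges to an injective linear map $U_\infty$. Then $F(\partial C)\subseteq\partial K_s$.

If $r>0$, then $F$ is injective and $F(C)$ is a two-dimensional subset of the strictly convex body $K_s$. Hence $F\in\A(K_s)$, and $(s,F)$ matches $F'$ by continuity. This pair is regular by the definition of $\G$.

If $r=0$, then $F$ is a constant $z\in\partial K_s$. The functions
\[
q_m(y):=r_m^{-2}\big(g(s_m,F_m(y))^2-1\big)
\]
vanish on $\partial C_m$. Their Hessians converge locally uniformly to the positive definite matrix $H:=U_\infty^\top D_x^2(g^2)(s,z)\,U_\infty$. Hence
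\[
q_m(y)=\tfrac12\IP{Hy}{y}+\ell_m(y)+o(1)
\]
locally uniformly, with affine functions $\ell_m$. Evaluating at points of $\partial C_m$ that converge to three non-collinear points of $\partial C$, we see that $\ell_m$ converges to an affine function $\ell$. So $\frac12\IP{Hy}{y}+\ell(y)=0$ on $\partial C$, and $C$ is an ellipse. This contradicts $L\cap F'(\R^2)\in\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Countably many charts cover the regular pairs, which have full measure in $\Gamma$. Let $W$ be one of these charts. Suppose that the section belonging to $(s,F)\in W$ is similar to a non-regular section. Then $(s,F)$ is matched by a non-regular pair $(s',F')$, and
\[
(s,F)=R^{-1}\Big(\big(\rho(K_{s'},F',y_0,\theta_i)\big)_i\Big).
\]
The right-hand side is a $C^1$ function of $(s',F')$, defined on an open subset of $\Gamma$. It maps between manifolds of the same dimension, so it sends the null set of non-regular pairs to a null set. Fubini's theorem now gives (a).

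(b) Call $F'\in\A(L)$ \emph{good} if $L\cap F'(\R^2)\in\G$. The good frames are dense. Let $O\subseteq\A(L)$ be non-empty and open, and choose a good frame $F'_0\in O$.

By Lemma \ref{compact}, the pairs $(s,F)$ with $s\in S$ that match $F'_0$ form a compact set of regular pairs. Cover this set by the interiors of finitely many compact sets $Q_i$, each contained in a chart. Let $A_i$ be the set of all $F'\in\A(L)$ that are matched by a pair $(s,F)\in Q_i$ with $s\in S$. Each $A_i$ is closed in $\A(L)$.

By Lemma \ref{compact} again, all good frames sufficiently close to $F'_0$ belong to $\bigcup_iA_i$. Since good frames are dense, this closed set contains a neighbourhood of $F'_0$. Hence one of the sets $A_i$ contains a non-empty open subset of $O$, and Lemma \ref{local} applies.

A \emph{patch} is a pair $(U,K^*)$, where $U$ is an open set meeting $\partial L$, the body $K^*$ is similar to some $K_s$ with $s\in S$, and $L\cap U=K^*\cap U$. In view of \eqref{patch}, we have shown that every non-empty open subset of $\A(L)$ contains a frame whose plane lies in the set $U$ of some patch.

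Let $V_1,V_2$ be non-empty open subsets of $\partial L$. The frames in $\A(L)$ whose planes meet both sets form a non-empty open set, by the continuity of \eqref{radial}. So there is a patch that meets both $V_1$ and $V_2$. This has two consequences. First, the patches cover a dense subset of $\partial L$. Second, for any two patches there is a third one that overlaps both of them on $\partial L$.

By (U), overlapping patches have the same body $K^*$. Hence all patches have the same body $K^*$, and $\partial L\subseteq\partial K^*$. This implies $L=K^*$.

(c) Cover the regular pairs by countably many compact boxes $Q$, each contained in a chart. For one of these boxes, let $A$ be the set of all $F'\in\A(L)$ for which there exist $r>0$ and a pair $(s,F)\in Q$ such that
\begin{itemize}
\item $(s,F)$ matches $F'$, and $F'\circ F^{-1}$ has ratio $r$;
\item $L$ is not congruent to $rK_s$.
\end{itemize}
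We have to show that $A$ is a null set.

The gauge functions involved are determined by analytic functions on compact sets, so $A$ is definable in the o-minimal structure $\R_{\mathrm{an}}$. A definable set is a finite union of differentiable cells, and therefore has interior points if it has positive measure; see \cite{DM}. If $A$ had interior points, then Lemma \ref{local}, equation \eqref{patch} and the identity principle would give $L=\sigma^{-1}K_s$. Here $(s,\sigma\circ F')$ is the matching pair for some $F'\in A$, so $\sigma^{-1}$ has the corresponding ratio $r$. This contradicts the definition of $A$.
\end{proof}

It remains to show that regular models exist and are generic. We begin with an explicit computation.

\begin{example}\label{power}\rm
Let $p\ge3(n+d)+1$ be even. Let $v_1,\dots,v_{n+d}\in\R^n$ be pairwise linearly independent, with $v_1,\dots,v_n$ the standard basis. For $\epsilon>0$ put
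\[
f(s,x):=\sum_{i=1}^nx_i^p+\epsilon\sum_{j=1}^de^{s_j}\IP{v_{n+j}}{x}^p,\qquad\tilde g:=f^{1/p}.
\]
Each $\tilde g(s,\cdot)$ is a norm, and $\tilde g$ is analytic for $x\neq0$. Its unit balls may have points of vanishing curvature, but Definition \ref{regular} still makes sense. We claim that, for given $s$ and all small $\epsilon$, the pair $(s,F)$ is regular for generic $F$.

For small $\epsilon$ the complex projective hypersurface $f(s,x)=x_0^p$ is non-singular. By Bertini's theorem, the polynomial $f(s,F(y))-1$ is then irreducible for generic $F$. Put $\ell_0:=1$ and $\ell_i:=\IP{v_i}{F(\cdot)}$. For generic $F$, these affine functions are pairwise linearly independent.

Assume \eqref{tangent}. On the curve $f=1$ we may replace $\tilde g$ by $f$. The left-hand side is then a polynomial of degree at most $p+1$ that vanishes at infinitely many points of an irreducible curve. It therefore equals $(f(s,F(y))-1)P(y)$ with $\deg P\le1$. Collecting terms gives
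\begin{equation}\label{syz}
\sum_{i=0}^{n+d}q_i\,\ell_i^{\,p-1}=0,
\end{equation}
where $q_0=P\ell_0$ and, for $1\le i\le n$ and $1\le j\le d$,
\[
q_i=pX_i-P\ell_i,\qquad q_{n+j}=\epsilon e^{s_j}\big(p\IP{v_{n+j}}{X}+(Y_j-P)\ell_{n+j}\big).
\]
We homogenize, so that the $\ell_i$ are linear forms and the $q_i$ are quadratic forms in three variables.

Fix $i$. For $j\ne i$, let $D_j$ be a directional derivative with $D_j\ell_j=0\neq D_j\ell_i$. The operator $\prod_{j\ne i}D_j^3$ annihilates all terms of \eqref{syz} except the $i$th. Applied to a non-zero polynomial divisible by $\ell_i$, each $D_j$ lowers the order of divisibility by exactly one. As $p-1\ge3(n+d)$, it follows that $q_i=0$. So all $q_i$ vanish, which gives $P=0$, then $X=0$, and finally $Y=0$.
\end{example}

\begin{proposition}\label{generic}
Among analytic shape models, the admissible ones are open and dense in the following sense. They remain admissible under analytic perturbations of $g$ that are sufficiently $C^1$-small on compact sets. Moreover, for every analytic model $g$ there is a function $\tilde g$ as in Example \ref{power} such that
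\[
g_t:=(1-t)g+t\tilde g
\]
defines an admissible analytic model for all but finitely many $t\in[0,1)$.
\end{proposition}

\begin{proof}
Admissibility is equivalent to $\Delta\neq0$ at one pair over each component of $T$, and this condition is open.

For the second assertion, note that $g_t$ defines an analytic shape model for $t<1$. In each component of $T$ choose a point $s$, and take $\epsilon$ small enough for these finitely many points. For each of them choose a generic $F$ whose plane passes so close to $0$ that $F$ is a frame for all the bodies $\{g_t(s,\cdot)\le1\}$, $t\in[0,1]$. The Gram determinant of $g_t$ at $(s,F)$ is an analytic function of $t\in[0,1]$. By Example \ref{power} it does not vanish at $t=1$, so it has only finitely many zeros.
\end{proof}

\section{Design based identification}\label{design}

In this section we apply Theorem \ref{main} to a single body. We first obtain the uniqueness theorem, then show that it applies to typical bodies, and finally give counterexamples.

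\subsection{Identification from isotropic uniform random flats}

All sections by lines are similar to each other, so the restriction $k\ge2$ in the following theorem is necessary.

\begin{theorem}\label{single}
Let $K\in\K^n$ be admissible, let $L\in\K^n$ be arbitrary, and let $2\le k\le n-1$.
\begin{itemize}
\item[\rm(a)] If the $k$-shape distribution of $L$ equals that of $K$, or is merely absolutely continuous with respect to it, then $L$ is similar to $K$.
\item[\rm(b)] If $K$ and $L$ have the same $k$-profile distribution, then they are congruent.
\item[\rm(c)] If $K$ and $L$ are analytic and not similar, then their $k$-shape distributions are mutually singular.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\G_k$ be the similarity invariant Borel set of all $C\in\K^k$ such that almost every planar section of $C$ belongs to $\G$. In particular, $\G_2=\G$. By Theorem \ref{main}(a) and \eqref{sub}, almost every $k$-dimensional section of $K$ belongs to $\G_k$.

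Under the assumption of (a), the same is true for $L$. By \eqref{sub}, almost every planar section of $L$ belongs to $\G$, and Theorem \ref{main}(b) applies.

In (b), the bodies are similar by (a). They also have the same diameter, since this is the essential supremum of the diameters of their sections.

In (c), Theorem \ref{main}(c) shows that almost no planar section of $L$ belongs to $\G$. By \eqref{sub}, almost no $k$-dimensional section of $L$ belongs to $\G_k$.
\end{proof}

Thus a single profile, observed without a scale, decides almost surely between two non-similar regular analytic bodies. Regularity cannot be omitted here.

\begin{example}\rm
Let $K\subseteq\R^3$ be an ellipsoid that is not a ball. The shape of a section is described by the number $(a/b+b/a)^2$, where $a$ and $b$ are its semi-axes. This is a non-constant analytic function of the normal of the plane. Its minimum is $4$, since $K$ has circular sections. Its distribution therefore has an almost everywhere positive density on some interval $(4,4+\delta)$. Hence the shape distributions of two such ellipsoids are never mutually singular.
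\end{example}

\subsection{Typical convex bodies}

By Proposition \ref{generic}, Theorem \ref{single} applies to an open and dense set of analytic bodies of class $C^2_+$. We now pass to smooth bodies and to general bodies. The bodies of class $C^m_+$ with $0$ in their interior are identified, through their gauge functions, with an open subset of $C^m(S^{n-1})$. This set and $\K^n$ are Baire spaces.

\begin{theorem}\label{typical}
\begin{itemize}
\item[\rm(a)] For $2\le m\le\infty$, the admissible bodies form a residual set among the bodies of class $C^m_+$.
\item[\rm(b)] For $2\le k\le n-1$, the bodies that are determined up to congruence by their $k$-profile distribution, among all convex bodies, form a residual subset of $\K^n$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) A regular plane remains regular under a small perturbation of the body. Hence the measure of the non-regular planes meeting $\inter K$ is upper semicontinuous in $K$, and the regular bodies form a $G_\delta$ set. This set is dense by Proposition \ref{generic}, because analytic bodies are dense.

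Suppose that (U) fails for $K$. Then a similarity $\sigma\ne\mathrm{id}$ maps an open piece of $\partial K$ into $\partial K$. This piece spans $\R^n$ affinely, so $\sigma$ moves one of its points. For $\omega\subseteq S^{n-1}$, write $\partial_\omega K:=\{\theta/g_K(\theta)\mid\theta\in\omega\}$. It follows that $K$ belongs to one of the countably many closed sets
\[
\mathcal F:=\{K\mid\sigma(\partial_\omega K)\subseteq\partial_{\omega'}K\text{ for some }\sigma\in\Sigma\}.
\]
Here $\omega$ and $\omega'$ are disjoint closed caps from a countable base, and $\Sigma$ belongs to an exhaustion of the similarity group by compact sets.

We show that $\mathcal F$ has no interior points. Fix $K$. Let $N$ exceed the dimension of the similarity group, and choose distinct points $\theta_1,\dots,\theta_N$ in the interior of $\omega$. Choose smooth functions $b_i$ supported in $\omega$ with $b_i(\theta_j)=\delta_{ij}$. For small $t\in\R^N$, let $K^t$ be the body whose gauge function equals $g_K+\sum_it_ib_i$ on $S^{n-1}$.

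Since $\partial_{\omega'}K^t=\partial_{\omega'}K$, the relation $K^t\in\mathcal F$ implies that for some $\sigma$,
\[
g_K\bigg(\sigma\Big(\frac{\theta_i}{g_K(\theta_i)+t_i}\Big)\bigg)=1,\qquad i=1,\dots,N .
\]
The $i$th left-hand side has a non-zero derivative in $t_i$. Indeed, $\sigma$ maps a piece of $\partial K^t$ into $\partial K$, and the ray through $\theta_i$ is transversal to this piece. Near each such solution, $t$ is therefore a $C^1$ function of $\sigma$. By the choice of $N$, the set of these $t$ is a null set. So there are arbitrarily small $t$ with $K^t\notin\mathcal F$.

(b) By \eqref{sub}, equal $k$-profile distributions imply equal $2$-profile distributions, so we may take $k=2$. Let $\mathcal N_j$ be the set of all $K$ for which some $L$ has the same profile distribution, while all congruent copies of $L$ have Hausdorff distance at least $1/j$ from $K$. This set contains no admissible body, and admissible bodies are dense in $\K^n$. It therefore suffices to show that $\mathcal N_j$ is closed.

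Let $K_m\to K$ with $K_m\in\mathcal N_j$, and let $L_m$ be corresponding bodies. Then $L_m$ and $K_m$ have the same diameter and the same mean profile area. The latter is a constant multiple of $V_n(L_m)/V_{n-2}(L_m)$, where $V_i$ denotes the $i$th intrinsic volume. By John's theorem, this quotient is at most a constant times the product of the diameter and the inradius of $L_m$. Hence the inradii are bounded away from zero, and after translations a subsequence of $(L_m)$ converges to some $L\in\K^n$.

By dominated convergence, the profile distribution depends weakly continuously on the body. So $K$ and $L$ have the same profile distribution, and $K\in\mathcal N_j$.
\end{proof}

\subsection{Bodies with the same sections}

The next theorem shows that smoothness and positive curvature alone do not give uniqueness. As in \cite{MC} and \cite{Thom}, a symmetric body is modified near two different finite sets of points. The choice of these sets by a parity condition makes the argument work in all dimensions.

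\begin{theorem}\label{counter}
For every $n\ge2$ there are two non-similar bodies $K^+,K^-\in\K^n$ of class $C^\infty_+$ that have the same $k$-profile distribution for all $k=1,\dots,n-1$.
\end{theorem}

\begin{proof}
Let $D$ be the group of diagonal matrices with diagonal entries $\pm1$. Choose $v\in S^{n-1}$ with non-zero coordinates such that $\sum_i\epsilon_iv_i\neq1$ for all signs $\epsilon_i$. Put $M_0:=Dv$ and $M_i:=\{e_i,-e_i\}$ for $i=1,\dots,n$, where $e_1,\dots,e_n$ is the standard basis.

A hyperplane meeting $M_1,\dots,M_n$ has an equation $\sum_i\epsilon_ix_i=1$, so it misses $M_0$. By compactness there is a small $\delta>0$ such that no hyperplane meets all of the $\delta$-neighbourhoods $U_0,\dots,U_n$ of these sets. We also require that the balls of radius $\delta$ about the points of $M_0\cup\dots\cup M_n$ are disjoint.

For $w\in S^{n-1}$, let $b_w(u):=\beta(\|u-w\|^2)$. Here $\beta\ge0$ is smooth, satisfies $\beta(0)=1$, vanishes on $[\delta^2/4,\infty)$, and is strictly decreasing where it is positive. Define $K^\pm$ by the radial function
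\[
1-\eta\bigg(\sum_{i=1}^ni\,b_{e_i}+(n+1)\sum_{\gamma\in D,\ \det\gamma=\pm1}b_{\gamma v}\bigg)
\]
on $S^{n-1}$. For small $\eta>0$, both bodies are of class $C^\infty_+$, and they coincide with the unit ball outside $U_0\cup\dots\cup U_n$.

Let $\gamma_0$ be the identity, and let $\gamma_i$ be the reflection in $e_i^\perp$. For every $j\in\{0,\dots,n\}$, the bodies $\gamma_jK^+$ and $K^-$ coincide outside $U_j$. For a $k$-flat $E$, let $j(E)$ be the least $j$ with $E\cap U_j=\emptyset$. The sets $U_j$ are $D$-invariant, so $j(\gamma E)=j(E)$ for all $\gamma\in D$. Hence $E\mapsto\gamma_{j(E)}E$ is an involution that preserves $\mu^n_k$, and
\[
\gamma_{j(E)}(K^+\cap E)=K^-\cap\gamma_{j(E)}E .
\]
This proves that the profile distributions agree.

Both bodies have the unit ball as circumball. A similarity from $K^+$ to $K^-$ would therefore be an orthogonal map. It would fix each $e_i$, since $e_i$ is the only local minimum point at which the radial function has the value $1-i\eta$. So it would be the identity. But $K^+\ne K^-$.
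\end{proof}

\section{Model based identification}\label{model}

Let $Z$ be a stationary isotropic process of convex bodies in $\R^n$ with locally finite intensity measure, intensity $\gamma>0$ and grain distribution $\Q$; see \cite[Chapter 4]{SW}. Fix a $k$-dimensional linear subspace $H$. The sections of the particles with $H$ form a stationary process $Z\cap H$, with intensity $\gamma_k$ and grain distribution $\Q_k$.

Let $f\ge0$ be a congruence invariant measurable function on $\K^k$. Campbell's theorem, followed by averaging over rotations, gives
\begin{equation}\label{campbell}
\gamma_k\int f(C)\,\Q_k(dC)=\gamma\iint f(K\cap E)\,\mu^n_k(dE)\,\Q(dK).
\end{equation}

Let $(K_s)_{s\in T}$ be an analytic shape model and let $S\subseteq T$ be compact. We say that $Z$ \emph{follows the model} if its typical grain is congruent to $rK_\xi$, where $(r,\xi)$ is a random element of $(0,\infty)\times S$ and $\xi$ has an absolutely continuous distribution. For $d=0$, the last condition is void, and $Z$ is an arbitrary mixture of finitely many shapes. Nothing is assumed about the dependence between $r$ and $\xi$, or about the spatial arrangement of the particles beyond stationarity and isotropy.

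Call $C\in\K^2$ \emph{decodable} if, up to congruence, exactly one of the bodies $rK_s$ with $r>0$ and $s\in S$ has a section congruent to $C$. We denote this body by $K(C)$. The relation between $C$ and the congruence class of $rK_s$ is $\sigma$-compact. Hence the decodable bodies form a Borel set, on which the congruence class of $K(C)$ is a Borel function of $C$.

Let $m(K)$ be the $\mu^n_2$-measure of the set of planes hitting $K$. For $n=3$, this is the mean width of $K$. For a congruence invariant measurable function $h\ge0$ on $\K^n$, put
\[
\hat h(C):=\begin{cases}h(K(C))/m(K(C))&\text{if $C$ is decodable},\\0&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{process}
Let $(K_s)_{s\in T}$ be a regular analytic shape model, and let $Z$ follow this model.
\begin{itemize}
\item[\rm(a)] Almost surely, every profile in a given plane is decodable and determines its particle up to congruence. Moreover, for all $h$ as above,
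\begin{equation}\label{inverse}
\gamma\int h(K)\,\Q(dK)=\gamma_2\int\hat h(C)\,\Q_2(dC).
\end{equation}
\item[\rm(b)] Let $Z'$ be any stationary isotropic process of convex bodies with locally finite intensity measure. Assume that, for some $k\in\{2,\dots,n-1\}$, the processes $Z\cap H$ and $Z'\cap H$ have the same intensity and the same distribution of the congruence class of the typical profile. Then $Z$ and $Z'$ have the same intensity and the same distribution of the congruence class of the typical grain.
\end{itemize}
\end{theorem}

\begin{proof}
The model is admissible, as it is regular and analytic. Consider a process whose grain distribution $\Q$ has the following property.
\begin{itemize}
\item[($*$)] For $\Q$-almost all $L$, the body $L$ is similar to some $K_s$ with $s\in S$, and almost every planar section of $L$ belongs to $\G$.
\end{itemize}

Let $L$ be such a body. Let $C\in\G$ be a section of $L$ with the property in Theorem \ref{main}(c); almost all sections of $L$ are of this kind. Suppose that some $rK_s$ with $s\in S$ has a section congruent to $C$. The corresponding section of $K_s$ is regular, by the definition of $\G$. Hence $L$ is congruent to $rK_s$. So $C$ is decodable, and $K(C)$ is congruent to $L$. It follows that
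\[
\int\hat h(L\cap E)\,\mu^n_2(dE)=h(L).
\]
By \eqref{campbell}, the conclusions of (a) hold for every process satisfying ($*$). The process $Z$ satisfies ($*$) by Theorem \ref{main}(a) and the absolute continuity of $\xi$. This proves (a).

For (b), equations \eqref{sub} and \eqref{campbell} show that the assumption for some $k$ implies the assumption for $k=2$. The typical planar profile of $Z$ lies in $\G$ almost surely, so the same holds for $Z'$. By \eqref{campbell}, for almost every grain $L$ of $Z'$, almost every planar section of $L$ belongs to $\G$. Theorem \ref{main}(b) shows that $L$ is similar to some $K_s$ with $s\in S$.

Thus $Z'$ also satisfies ($*$), and \eqref{inverse} holds for both processes, with the same right-hand side. The choice $h=1$ gives the equality of the intensities. General $h$ then gives the equality of the distributions.
\end{proof}

By Proposition \ref{generic}, the theorem applies to an open and dense set of analytic models, for every number $d$ of shape parameters. Some hypothesis on the shapes is needed. This is shown by the spheroids of \cite{CO}, and also by Theorem \ref{counter}: isotropic Poisson processes of equal intensity, whose grains are rotated copies of $K^+$ and of $K^-$ respectively, induce section processes with the same distribution.

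\begin{example}\rm
Let $Z$ follow a regular analytic model, let $k=2$, and let $B\subseteq H$ be a Borel set of positive finite area $|B|$. Write $c(C)$ for the circumcentre of a profile $C$. By \eqref{inverse},
\[
\frac1{|B|}\sum_{C\in Z\cap H,\ c(C)\in B}\hat h(C)
\]
is an unbiased estimator of $\gamma\int h\,d\Q$. For $h=1$, it estimates the number of particles per unit volume from a single section. If $h$ is an indicator function, it estimates the number density of any given size and shape class. Such a class may be specified, for instance, by the eigenvalues of the surface tensor of rank two, or by the norm of a surface tensor of odd rank.
\end{example}

\end{document}
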